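\documentclass[11pt]{amsart}
\usepackage{amssymb, mathtools}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black, urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}

\DeclareMathOperator{\ured}{uRed}
\DeclareMathOperator{\rred}{Red}

\begin{document}

\title[Unrestricted Red Size \& Source Mutations]{Unrestricted Red Size and Source Mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unrestricted red size of a quiver records how many vertices of its framing can be made red at the same time.
In 2024, T.~J.~Ervin used forks and the sign-coherence theorem to show that it is at least $n-1$ for a connected, mutation-infinite quiver on $n$ vertices.
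Together with the mutation-finite case, due to E.~Bucher and J.~Machacek, this determines the unrestricted red size of every quiver.
We derive Ervin's bound from the mutation rule alone, in two short lemmas that use neither forks nor sign-coherence.
The argument allows arbitrary frozen vertices and lets us prescribe the exceptional vertex, which proves a stronger version of the conjecture of Bucher and Machacek.
We also give a short proof of Ervin's theorem on strictly sign-coherent forks, with $n+2$ mutations in place of $2n+3$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-introduction}

A reddening sequence turns every mutable vertex of a framed quiver red, and the maximal green sequences of Keller \cite{Keller} are those which mutate only at green vertices.
Two statistics measure how far a quiver $Q$ is from having such sequences.
The red size $\rred(Q)$ of Ahmad and Li \cite{AhmadLi} is the largest number of red vertices that green mutations can produce.
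The unrestricted red size $\ured(Q)$ of Bucher and Machacek \cite{BM} is the largest number that arbitrary mutations can produce.
Bucher and Machacek predicted that a connected quiver never falls short by more than one vertex.

\begin{Conj}[{\cite[Conjecture 3.3]{BM}}] \label{conj-bm}
Suppose that $Q$ is connected, has $n$ vertices, and has no reddening sequence. Then:
\begin{enumerate}
\item $\rred(Q)=n-1$;
\item statement \textup{(1)} holds, and the vertex left green can be chosen freely;
\item $\ured(Q)=n-1$;
\item statement \textup{(3)} holds, and the vertex left green can be chosen freely.
\end{enumerate}
\end{Conj}

They settled all four parts for mutation-finite quivers.
Ervin then treated the mutation-infinite case of part (3) and obtained the following result, which we reprove.

\begin{Cor}[{\cite[Corollary 1.3]{Ervin}}] \label{cor-main}
Let $Q$ be a quiver on $n$ vertices.
If $Q$ is connected and mutation-infinite, then $\ured(Q)\geq n-1$.
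In general, if exactly $c$ connected components of $Q$ have no reddening sequence, then $\ured(Q)=n-c$.
\end{Cor}

Ervin's proof has three ingredients.
A theorem of Warkentin \cite[Theorem 3.2]{Warkentin} mutates $Q$ to a fork.
The sign-coherence theorem of Derksen, Weyman, and Zelevinsky \cite{DWZ} gives each vertex a color.
Twelve lemmas and corollaries on orderings and colors then lead to \cite[Theorem 4.10]{Ervin}: at most $2n+3$ mutations take a strictly sign-coherent fork to a fork with at least $n-1$ red vertices.
More recently, Burcroff and Neville \cite{BN} extended the theory of forks to quivers with frozen vertices and showed that random mutation almost surely reaches one of their \textit{ice forks}.
The bound $\ured(Q)\geq n-1$ can be extracted from that theory as well.

Our proof of the bound cites nothing, and it mentions colors only in its last step.
Take an acyclic subquiver with at least three arrows between any two vertices, and keep mutating at its source.
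Eventually all neighboring vertices are attached to it in the same way.
One mutation at a neighbor then places every other neighbor directly after the source in the acyclic ordering.
For a mutable neighbor, this enlarges the subquiver, which replaces Warkentin's theorem.
For the frozen neighbors, it says that the source is green and the rest of the subquiver is red, which replaces both sign-coherence and the analysis of colors.
The same argument gives part (4) of Conjecture \ref{conj-bm}, which was left open in \cite{Ervin}; we do not address parts (1) and (2).
As in \cite{Ervin}, the formula $\ured(Q)=n-c$ relies on \cite{BM} for the mutation-finite components.

Several of our tools have precedents.
Source mutations of an acyclic subquiver are central to \cite{Ervin}, and Fomin and Neville \cite{FN} also follow their effect on an outside vertex.
Spreading large multiplicities through a connected quiver is the theme of Warkentin's theorem, and Du, Li, and Pan \cite{DLP} do it by repeating a fixed mutation sequence.
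The idea that long mutation sequences align the frozen vertices is due to Gekhtman and Nakanishi \cite{GN}, who verified it in rank two, and it is developed in \cite{BN}.
Lemma \ref{lem-rotation} is an elementary instance of it.

Section \ref{sec-prelim} fixes notation, Section \ref{sec-chains} contains the two lemmas, and Section \ref{sec-main} deduces Corollary \ref{cor-main}.
Section \ref{sec-forks}, which is independent of Sections \ref{sec-chains} and \ref{sec-main}, recovers Ervin's theorem on forks with a smaller bound on the length.

\section{Preliminaries} \label{sec-prelim}

\subsection{Quivers \& Mutation}

We write $[a]_+=\max(a,0)$.

\begin{Def}
A \textit{quiver} is a finite directed multigraph without loops or oriented $2$-cycles.
In an \textit{ice quiver}, each vertex is declared \textit{mutable} or \textit{frozen}, and arrows between frozen vertices are disregarded.
In whichever quiver is being considered, $q_{ij}=-q_{ji}$ denotes the number of arrows $i\to j$ minus the number of arrows $j\to i$.
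The \textit{mutation} $\mu_k$ at a mutable vertex $k$ reverses the arrows at $k$ and sets
\begin{equation} \label{eq-mutation}
q'_{ij}=q_{ij}+[q_{ik}]_+[q_{kj}]_+-[q_{jk}]_+[q_{ki}]_+ \qquad (i,j\neq k).
\end{equation}
A quiver is \textit{mutation-infinite} if sequences of mutations produce infinitely many quivers from it.
\end{Def}

We mostly use the following case of the rule. If $k\to y$ and $u\notin\{k,y\}$, then
\begin{equation} \label{eq-source}
q'_{uk}=-q_{uk} \qquad\text{and}\qquad q'_{uy}=q_{uy}+[q_{uk}]_+\,q_{ky}.
\end{equation}

Let $S$ be a set of mutable vertices.
A \textit{neighbor} of $S$ is a vertex outside $S$, mutable or frozen, that is joined to $S$ by an arrow.
A mutation in $S$ cannot create a new neighbor of $S$.
Since mutation is an involution, it cannot remove one either.
Thus \textit{mutations in $S$ preserve the set of neighbors of $S$}.
In particular, mutation preserves connectedness of the mutable part.

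\begin{Def}
A mutable vertex $i$ is \textit{red} if $q_{ui}\geq0$ for all frozen $u$, with strict inequality for some $u$.
It is \textit{green} if the same holds for the numbers $q_{iu}$.
The \textit{framing} $\widehat Q$ of a quiver $Q$ has a new frozen vertex $i'$ and one arrow $i\to i'$ for each vertex $i$ of $Q$.
The \textit{unrestricted red size} $\ured(Q)$ is the largest number of red vertices in an ice quiver obtained from $\widehat Q$ by mutations.
A \textit{reddening sequence} for $Q$ is a sequence of mutations making all mutable vertices of $\widehat Q$ red.
\end{Def}

By \eqref{eq-source}, mutating at a green vertex $k$ turns $k$ red and does not change the color of any $y$ with $k\to y$.
For mutation-finite quivers we use the following known result.

\begin{Thm}[{\cite[Theorem 4.2]{BM}}] \label{thm-finite}
Let $Q$ be a connected, mutation-finite quiver on $n$ vertices with no reddening sequence.
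Then $\ured(Q)=n-1$.
Moreover, for each vertex $r$ of $Q$, some sequence of mutations of $\widehat Q$ ends with $r$ green and all other mutable vertices red.
\end{Thm}

\subsection{Forks}

The next two definitions are needed only in Section \ref{sec-forks}.

\begin{Def}[{\cite[Definition 2.1]{Warkentin}}] \label{def-fork}
A quiver is \textit{abundant} if $|q_{ij}|\geq2$ for all $i\neq j$.
A \textit{fork} with \textit{point of return} $r$ is an abundant quiver $F$ such that $F$ has an oriented cycle, the full subquiver $F\setminus\{r\}$ has none, and
\[
q_{ji}>\max(q_{ir},q_{rj}) \qquad\text{whenever } i\to r\to j.
\]
An ice quiver is called a fork when its mutable part is one.
\end{Def}

Every oriented cycle of a fork passes through $r$, so $r$ has both incoming and outgoing arrows.

\begin{Def}[{\cite[Definition 4.1]{Ervin}}]
An ice quiver is \textit{strictly sign-coherent} if, after any sequence of mutations (possibly empty), each mutable vertex is red or green.
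\end{Def}

\section{Acyclic Chains} \label{sec-chains}

We work with the following acyclic subquivers.

\begin{Def}
A \textit{chain} in an ice quiver is a set $A$ of $m\geq2$ mutable vertices that can be ordered $v_1\prec\dots\prec v_m$ so that $q_{v_iv_j}\geq3$ for all $i<j$.
To \textit{rotate} $A$ is to mutate at its first vertex.
\end{Def}

Inside $A$, a rotation only reverses the arrows at $v_1$.
Hence $A$ remains a chain, with the same multiplicities and the ordering $v_2\prec\dots\prec v_m\prec v_1$.
Our first lemma describes what happens to its neighbors.

\begin{Lem} \label{lem-rotation}
Let $A$ be a chain and $N$ a positive integer.
After any sufficiently large number of rotations, the last vertex $v$ of $A$ satisfies
\[
q_{vu}\geq N \qquad\text{and}\qquad q_{uy}\geq N
\]
for all neighbors $u$ of $A$ and all $y\in A\setminus\{v\}$.
\end{Lem}

\begin{proof}
There are finitely many neighbors, so we may fix one, $u$.
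The integer vector $x=(q_{uy})_{y\in A}$ stays nonzero, since $u$ stays a neighbor.
Let $a$ be its entry at the current first vertex, and let $d=\max_{y}[-x_y]_+$.
By \eqref{eq-source}, a rotation replaces $a$ by $-a$.
It fixes the other entries if $a\leq0$, and it raises each of them by at least $3a$ if $a>0$.
There are three cases.
\begin{itemize}
\item If $a\leq0$, then $d$ does not increase.
This cannot happen $2|A|$ times in a row, because a nonzero entry of $x$ would come first twice, with opposite signs.

\item If $0<a<d$, then all new entries exceed $-d$, so $d$ decreases.

\item If $a>0$ and $a\geq d$, then the new vector has $-a$ at the last vertex and at least $3a-d\geq2a$ everywhere else.
The next rotation therefore falls under this case again, with $a$ at least doubled.
\end{itemize}
As $d$ is a nonnegative integer, the third case must occur.
From then on $a$ tends to infinity, and each rotation ends with $q_{vu}=a$ and $q_{uy}\geq 2a$.
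\end{proof}

Each neighbor $u$ now lies on oriented triangles $v\to u\to y\to v$.
Mutating at one neighbor reverses the arrows $y\to v$, and so it breaks these triangles for all the other neighbors at once; see Figure \ref{fig-round}.

\begin{figure}[ht]
\centering
\begin{tikzcd}
 & r \arrow[dr] & \\
v \arrow[ur] \arrow[dr] & & y \arrow[ll] \\
 & u \arrow[ur] &
\end{tikzcd}
$\qquad\xrightarrow{\ \mu_r\ }\qquad$
\begin{tikzcd}
 & r \arrow[dl] & \\
v \arrow[rr] \arrow[dr] & & y \arrow[ul] \\
 & u \arrow[ur] &
\end{tikzcd}
\caption{Mutating at a Neighbor $r$ (Arrows Between $r$ and $u$ Omitted)}
\label{fig-round}
\end{figure}

\begin{Lem} \label{lem-insertion}
Let $A$ be a chain and $r$ a mutable neighbor of $A$.
There is a sequence of mutations in $A\cup\{r\}$ after which $A$ is a chain whose first vertex $v$ satisfies
\begin{equation} \label{eq-second}
q_{vu}\geq3 \qquad\text{and}\qquad q_{uy}\geq3 \quad\text{for all } y\in A\setminus\{v\},
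\end{equation}
for every neighbor $u$ of $A\cup\{r\}$.
\end{Lem}

\begin{proof}
Let $N\geq3$ be the largest multiplicity inside $A$.
Rotate until the conclusion of Lemma \ref{lem-rotation} holds, call the last vertex $v$, and mutate at $r$.
We refer to this as a \textit{round}.

Write $q$ and $q'$ for the values just before and just after the mutation at $r$.
Let $y,z\in A\setminus\{v\}$, and let $u$ be a neighbor of $A\cup\{r\}$.
Since $q_{vr},q_{ry},q_{rz}\geq N$, the rule \eqref{eq-mutation} gives
\begin{align*}
q'_{yz}&=q_{yz}, & q'_{vy}&\geq N^2-N\geq3,\\
q'_{vu}&=q_{vu}+q_{vr}[q_{ru}]_+, & q'_{uy}&=q_{uy}+[q_{ur}]_+\,q_{ry}.
\end{align*}
By the first line, $A$ is a chain with first vertex $v$, and it still has $r$ as a neighbor.
If $u$ was a neighbor of $A$, then $q_{vu},q_{uy}\geq N$, and the second line gives \eqref{eq-second}.
If it was not, then $q_{vu}=q_{uy}=0$ and $q_{ur}\neq0$, so the second line shows that $u$ has become a neighbor of $A$.
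Thus, after one round, every neighbor of $A\cup\{r\}$ is a neighbor of $A$.
A second round gives \eqref{eq-second} for all of them.
\end{proof}

\section{Mutation-infinite Ice Quivers} \label{sec-main}

The main theorem follows by applying Lemma \ref{lem-insertion} first to mutable vertices $u$ and then to frozen ones.

\begin{Thm} \label{thm-main}
Consider an ice quiver whose mutable part is connected and mutation-infinite, and which has at least one arrow between a mutable and a frozen vertex.
For every mutable vertex $r$, some sequence of mutations makes all mutable vertices other than $r$ red.
\end{Thm}

\begin{proof}
Let $n$ be the number of mutable vertices; being mutation-infinite forces $n\geq3$.
Only finitely many quivers on these vertices have all multiplicities at most $2$, so we can mutate until there is a chain with two vertices.

Suppose that a chain $A$ has at most $n-2$ vertices.
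By connectedness, $A$ has a mutable neighbor $s$, and $A\cup\{s\}$ has a mutable neighbor $u$.
Lemma \ref{lem-insertion}, applied to $A$ and $s$, turns $A\cup\{u\}$ into a chain with $u$ in second place.
Repeating this, we reach a chain $A$ that omits exactly one mutable vertex $s$, which is a neighbor of $A$ by connectedness.

We may assume that $s=r$.
Otherwise, rotate until $r$ is last and the conclusion of Lemma \ref{lem-rotation} holds with $N=3$.
Then $\{s\}\cup(A\setminus\{r\})$ is a chain with first vertex $s$, and we use it in place of $A$.

Finally, apply Lemma \ref{lem-insertion} to $A$ and $r$.
The neighbors of $A\cup\{r\}$ are the non-isolated frozen vertices, and there is at least one.
So \eqref{eq-second} shows that the first vertex $v$ of $A$ is green and that every other vertex of $A$ is red.
Since $v$ points to all of these, mutating at $v$ makes all of $A$ red.
\end{proof}

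Ervin's result is now immediate.

\begin{proof}[Proof of Corollary \ref{cor-main}]
Theorem \ref{thm-main}, applied to $\widehat Q$, gives the first statement.
For the second, a mutation of $\widehat Q$ affects only one connected component, so $\ured$ is additive over the components of $Q$.
A component on $m$ vertices contributes $m$ if it has a reddening sequence.
If it has none, it contributes at most $m-1$ by definition, and at least $m-1$ by Theorem \ref{thm-main} or Theorem \ref{thm-finite}.
\end{proof}

As $r$ was arbitrary, we obtain a little more.

\begin{Cor}
Part \textup{(4)} of Conjecture \ref{conj-bm} holds.
\end{Cor}

\begin{proof}
By Theorem \ref{thm-finite}, we may assume that $Q$ is mutation-infinite.
Theorem \ref{thm-main} makes every vertex except a prescribed $r$ red, and $r$ is then not red because $Q$ has no reddening sequence.
To conclude that $r$ is green we make our only appeal to the sign-coherence theorem \cite{DWZ}, which states that $\widehat Q$ is strictly sign-coherent.
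\end{proof}

\section{Sign-coherent Forks} \label{sec-forks}

Ervin's theorem on forks also bounds the number of mutations and ends at a fork.
To recover it, we need Warkentin's observation that forks persist under mutation \cite[Lemma 2.5]{Warkentin}, with a supplement found in \cite[Lemma 3.4]{Ervin}.
We include a proof of both.

\begin{Lem} \label{lem-fork}
Let $F$ be a fork with point of return $r$, and let $k\neq r$.
Then $F'=\mu_k(F)$ is a fork with point of return $k$.
In $F'\setminus\{k\}$, the vertex $r$ is a source if $r\to k$ in $F$, and a sink if $k\to r$ in $F$.
\end{Lem}

\begin{proof}
The statement concerns only mutable vertices.
Reversing all arrows if necessary, assume that $r\to k$.
For each path $i\to k\to j$ we claim that
\[
q'_{ij}=q_{ij}+q_{ik}q_{kj}>\max(q_{ik},q_{kj}).
\]
This is clear if $i\to j$.
Otherwise $i,k,j$ form an oriented triangle, so $i=r$.
Then $q_{jr}<q_{kj}$, and $q'_{rj}>(q_{rk}-1)q_{kj}\geq\max(q_{rk},q_{kj})$ because $F$ is abundant.

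Thus $F'$ is abundant and satisfies the inequalities of Definition \ref{def-fork} at $k$.
Away from $k$, only arrows $j\to r$ can be reversed.
All of them are, since $j\to r\to k$ forces $k\to j$.
So $r$ is a source of $F'\setminus\{k\}$, and this subquiver is acyclic.
Finally, any $j$ with $j\to r$ in $F$ gives an oriented cycle $k\to r\to j\to k$ in $F'$.
\end{proof}

The first two steps below use the mutations of \cite[Lemmas 4.4 and 4.7]{Ervin}.
What is new is that a single further mutation suffices.

\begin{Thm} \label{thm-fork}
A strictly sign-coherent fork with $n$ mutable vertices can be taken, by at most $n+2$ mutations, to a fork with at least $n-1$ red vertices.
\end{Thm}

\begin{proof}
We never mutate at the current point of return, so every quiver below is a fork by Lemma \ref{lem-fork}.
In a fork with point of return $r$, order the other mutable vertices $v_1\prec\dots\prec v_{n-1}$ so that $v_i\to v_j$ for $i<j$, and call $p=v_{n-1}$ the \textit{sink}.
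We have $p\to r$, since a path $v_i\to r\to p$ would force $p\to v_i$.

First, we make the sink red with at most two mutations.
If $p$ is green, mutate at $p$; now $p$ is red and $r$ is the sink.
If $r$ is then green, mutate at $r$ too.
This makes $p$ the sink again, and $p$ stays red because we mutated at a green vertex pointing to it.
We reuse the names $r$, $v_i$, and $p$ for the resulting fork.

Second, mutate at $v_1,\dots,v_{n-1}$ in turn.
Each of them is a source among the $v_i$ when it is mutated, and at the end the arrows among the $v_i$ are restored.
Fix a frozen vertex $u$.
Let $b\geq0$ be the value of $q_{up}$ at the start of this step, and let $a_i$ be the value of $q_{uv_i}$ just before the mutation at $v_i$.
For $i\leq n-2$, equation \eqref{eq-source} gives $a_{n-1}\geq b+[a_i]_+$, and then, at the end of the step,
\[
q_{uv_i}\geq-a_i+a_{n-1}\geq b.
\]
Since $b>0$ for some $u$, the vertices $v_1,\dots,v_{n-2}$ are now red.

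The point of return is now $p$, and $v_i\to p$ for all $i\leq n-2$.
As $p$ must point to some mutable vertex, we have $p\to r$.
Definition \ref{def-fork} then gives $r\to v_i$ for all $i\leq n-2$.
If $r$ is red, we are done.
Otherwise $r$ is green, and mutating at $r$ turns it red while $v_1,\dots,v_{n-2}$ stay red.
In total we used at most $2+(n-1)+1=n+2$ mutations.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AhmadLi}
Ahmad and Li,
\textit{Orbit-maximal green sequences and general-maximal green sequences}, 2020.

\bibitem{BM}
E.~Bucher and J.~Machacek,
\textit{Red sizes of quivers}, 2023; arXiv:2204.03212.

\bibitem{BN}
A.~Burcroff and S.~Neville,
\textit{Eventual sign coherence}, arXiv:2605.12865.

\bibitem{DWZ}
H.~Derksen, J.~Weyman, and A.~Zelevinsky,
\textit{Quivers with potentials and their representations II: applications to cluster algebras},
J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

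\bibitem{DLP}
Q.~Du, F.~Li, and J.~Pan,
\textit{On the number of arrows of cluster quivers}, arXiv:2105.11278.

\bibitem{Ervin}
T.~J.~Ervin,
\textit{Unrestricted red size and sign-coherence}, arXiv:2401.14958.

\bibitem{FN}
S.~Fomin and S.~Neville,
\textit{Long mutation cycles}, arXiv:2304.11505.

\bibitem{GN}
M.~Gekhtman and T.~Nakanishi,
\textit{Asymptotic sign coherence conjecture}, arXiv:1904.00971.

\bibitem{Keller}
B.~Keller,
\textit{On cluster theory and quantum dilogarithm identities},
in Representations of Algebras and Related Topics, Eur. Math. Soc., Z\"urich, 2011, 85--116.

\bibitem{Warkentin}
M.~Warkentin,
\textit{Exchange graphs via quiver mutation},
Dissertation, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
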